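\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bU}{\mathbf{U}}
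\newcommand{\pp}{\boldsymbol{\varphi}}
\newcommand{\pphi}{\boldsymbol{\phi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\bM}{\mathrm{M}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{A short proof of Brinkman's law as low Mach number limit of compressible Navier-Stokes equations on varying domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bella, Lemming, Marziani, and Oschmann showed that weak solutions of the compressible Navier-Stokes equations on Mosco convergent domains tend, as the Mach number vanishes, to a dissipative solution of the incompressible Navier-Stokes-Brinkman system, and to its strong solution whenever one exists. We give a short self-contained proof. The density is treated as part of the oscillating test function. Their product converges strongly, so the momentum equation passes to the limit as it stands. A single nonlinear weak limit then provides the Reynolds stress, the energy defect, and the strong convergence of the velocities.
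\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A viscous fluid flowing past many small obstacles feels a friction force on large scales. The model geometry is a smooth bounded domain $\Omega\subset\RR^3$ from which balls of radius $\eps^\alpha$, $\alpha>1$, are removed periodically:
\begin{equation}\label{periodic}
\Omega_\eps=\Omega\setminus\bigcup_{z\in Z_\eps}\overline{B_{\eps^\alpha}(\eps z)},\qquad Z_\eps=\{z\in2\mathbb Z^3:\ \overline{B_\eps(\eps z)}\subset\Omega\}.
\end{equation}
Fix $T>0$. The density $\rho_\eps$ and the velocity $\uu_\eps$ of a compressible fluid with Mach number $\Ma=\Ma(\eps)$ obey
\begin{equation}\label{NS}
\begin{cases}
\partial_t\rho_\eps+\Div(\rho_\eps\uu_\eps)=0&\text{in }(0,T)\times\Omega_\eps,\\
\partial_t(\rho_\eps\uu_\eps)+\Div(\rho_\eps\uu_\eps\otimes\uu_\eps)+\Ma^{-2}\nabla p(\rho_\eps)=\Div\St(\nabla\uu_\eps)+\rho_\eps\ff&\text{in }(0,T)\times\Omega_\eps,\\
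\uu_\eps=0&\text{on }(0,T)\times\partial\Omega_\eps.
\end{cases}
\end{equation}
Here $\St(\nabla\uu)=\mu(\nabla\uu+\nabla^T\uu-\frac23\Div\uu\,\mathbb I)+\eta\Div\uu\,\mathbb I$ with $\mu>0$ and $\eta\ge0$. The force and the pressure are subject to
\begin{equation}\label{hyp}
\begin{gathered}
\ff\in L^\infty((0,T)\times\RR^3),\qquad p\in C([0,\infty))\cap C^2((0,\infty)),\qquad p(0)=0,\qquad p'>0\text{ on }(0,\infty),\\
0<\liminf_{\rho\to\infty}\frac{p(\rho)}{\rho^\gamma}\le\limsup_{\rho\to\infty}\frac{p(\rho)}{\rho^\gamma}<\infty\quad\text{for some }\gamma>\frac32.
\end{gathered}
\end{equation}

Holes with $\alpha<3$ stop the flow, and holes with $\alpha>3$ leave no trace. For $\alpha=3$ and $\Ma\to0$ one expects a constant density $\bar\rho>0$ and a velocity solving the Navier-Stokes-Brinkman system
\begin{equation}\label{NSB}
\begin{cases}
\Div\uu=0&\text{in }(0,T)\times\Omega,\\
\bar\rho(\partial_t\uu+\uu\cdot\nabla\uu)+\nabla\Pi+\mu\bM\uu=\mu\Delta\uu+\bar\rho\ff&\text{in }(0,T)\times\Omega,\\
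\uu=0&\text{on }(0,T)\times\partial\Omega,
\end{cases}
\end{equation}
where the symmetric matrix $\bM$ describes the friction. Bella, Lemming, Marziani, and Oschmann \cite{BLMO} proved this for general families of domains, described only through the existence of oscillating test functions $\pphi_\eps\rightharpoonup\pphi$. Informally, their result is the following.

\begin{thm}[See Theorem~\ref{main}]
Let $\Omega_\eps$ converge to $\Omega$ in the sense of Definition~\ref{def:dom}, and let $\Ma\to0$. Then weak solutions of \eqref{NS} with well-prepared data converge, up to subsequences, to dissipative solutions of \eqref{NSB}. If \eqref{NSB} has a strong solution with the limiting datum, the velocities converge to it strongly in $L^2$.
\end{thm}

Our purpose is to give a simpler proof. It rests on the observation that the assumptions on $\pphi_\eps$ are just what is needed for
\begin{equation}\label{key}
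\rho_\eps\pphi_\eps\to\bar\rho\pphi\ \text{ in }L^\infty(0,T;L^{6/5}),\qquad
\rho_\eps\nabla\pphi_\eps\to\bar\rho\nabla\pphi\ \text{ in }L^\infty(0,T;L^{3/2}).
\end{equation}
The energy bounds $\uu_\eps$ in $L^2(0,T;L^6)$ and $\uu_\eps\otimes\uu_\eps$ in $L^1(0,T;L^3)$. Hence the inertial, convective, and force terms of the momentum equation each pair a bounded sequence with a strongly convergent one, and \eqref{key} removes the density and the oscillations from all of them at once.

\paragraph{State of the art.}
The Brinkman term was derived for the Laplacian by Cioranescu and Murat \cite{CM} and for incompressible fluids by Allaire \cite{All}, using Tartar's oscillating test functions. Giunti and H\"ofer \cite{GH} treated random holes. Homogenization was combined with the low Mach number limit in \cite{HKS} for large holes, and in \cite{BO} for critical holes and stationary flows. Recent quantitative results for incompressible flows, such as \cite{HH,PW}, concern specific geometries and regular limit solutions.

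The works closest to ours are \cite{BLMO} and the paper of Bella, Feireisl, and Oschmann \cite{BFO}, which covers $\bM=0$; we know of no other proof of Theorem~\ref{main}. The plan of first finding a dissipative solution and then using weak-strong uniqueness comes from \cite{BFO} and is built into the statement. We also follow \cite{BFO} for the energy bounds and for H\"older's inequality on the set of large density, and \cite{BLMO} for the way of rewriting $\Div\uu_\eps$. Dissipative solutions are those of Abbatiello and Feireisl \cite{AF}. The final Gr\"onwall argument is the classical one of \cite{Ser}, with a defect term as in \cite{BDS,AF}.

Compared with \cite[Section~3]{BLMO}, the proof saves the following.
\begin{itemize}
\item There, writing $\pphi_\eps=\pphi+(\pphi_\eps-\pphi)$ produces six remainders. They are estimated one by one, and the limit of the main terms is taken in a second round. Here both rounds are replaced by \eqref{key}, which is proved in two lines.
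\item There, weak limits of $\rho_\eps\uu_\eps$, of $\sqrt{\rho_\eps}\uu_\eps$, of a truncated convective term, and of the kinetic energy are identified separately, with the help of time mollification and convexity. Here only one nonlinear weak limit is taken. It shows that the Reynolds stress is the limit of $\bar\rho(\uu_\eps-\uu)\otimes(\uu_\eps-\uu)$, which gives its sign and the strong convergence immediately.
\item We test the compressible system only with time-independent fields. One telescoping sum then admits all time-dependent fields in the limit equation, including the strong solution. No general relative energy inequality has to be derived and extended by density.
\end{itemize}
Apart from textbook facts, the proof uses only the density of smooth solenoidal fields (Lemma~\ref{dens}). No result of \cite{BLMO} or \cite{BFO} is invoked. The verification of the assumptions for random holes, \cite[Theorem~4.1]{BLMO}, is a separate theorem that we do not revisit.

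\paragraph{Organization of the paper.}
Section~\ref{sec:setting} contains the definitions and the precise statement, and Section~\ref{sec:proof} the complete proof. Section~\ref{sec:remarks}, which the proof does not need, examines the role of some of the assumptions.

\paragraph{Notation.}
All domains lie in a fixed bounded domain $D\subset\RR^3$.
\begin{enumerate}[label=$(\alph*)$]
\item Densities are extended to $D$ by $\bar\rho$, and velocities, momenta, and test fields by zero.
\item $\|\cdot\|_q$ is the norm of $L^q(D)$, and $L^s_tL^q_x:=L^s(0,T;L^q(D))$. Target spaces are omitted.
\item $\ip{\cdot}{\cdot}$ is the integral over $D$ of the scalar product of two vector or matrix fields.
\item $\cV:=\{\pphi\in C_c^\infty(\Omega;\RR^3):\Div\pphi=0\}$, and $a(\vv,\ww):=\int_\Omega\nabla\vv:\nabla\ww+(\bM\vv)\cdot\ww\dx$.
\item $\chi_E$ is the indicator function of $E$, and $\lesssim$ hides a constant independent of $\eps$.
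\end{enumerate}

\section{Setting and main result}\label{sec:setting}

We recall the framework of \cite[Section~2]{BLMO}. From now on $\Omega_\eps,\Omega\subset D$ are domains, and $\Omega$ is of class $C^{2+\nu}$ for some $\nu>0$.

\subsection{Notions of solution}

Define the pressure potential and its relative version by
\[
P(\rho):=\rho\int_1^\rho\frac{p(s)}{s^2}\ds,\qquad H(\rho):=P(\rho)-P'(\bar\rho)(\rho-\bar\rho)-P(\bar\rho).
\]

\begin{defin}[Finite energy weak solution]\label{def:weak}
Let $0\le\rho_{0,\eps}\in L^\gamma(\Omega_\eps)$ and $\mm_{0,\eps}\in L^{\frac{2\gamma}{\gamma+1}}(\Omega_\eps)$. A pair $(\rho_\eps,\uu_\eps)$ is a \emph{finite energy weak solution} of \eqref{NS} with these data if it has the following properties.
\begin{enumerate}[label=(\roman*)]
\item \emph{Integrability.} $0\le\rho_\eps\in L^\infty(0,T;L^\gamma(\Omega_\eps))$, $\uu_\eps\in L^2(0,T;W^{1,2}_0(\Omega_\eps))$, $\rho_\eps\uu_\eps\in L^\infty(0,T;L^{\frac{2\gamma}{\gamma+1}}(\Omega_\eps))$, and $\int_{\Omega_\eps}\rho_\eps(\tau)\dx=\int_{\Omega_\eps}\rho_{0,\eps}\dx$ for a.e.\ $\tau$.
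\item \emph{Continuity equation.} For all $\varphi\in C_c^1([0,T)\times\overline{\Omega}_\eps)$,
\begin{equation}\label{cont}
\int_0^T\!\!\int_{\Omega_\eps}\rho_\eps\partial_t\varphi+\rho_\eps\uu_\eps\cdot\nabla\varphi\dx\dt=-\int_{\Omega_\eps}\rho_{0,\eps}\varphi(0)\dx.
\end{equation}
\item \emph{Momentum equation.} For all $\pp\in C_c^1([0,T)\times\Omega_\eps)$ and a.e.\ $\tau$,
\begin{equation}\label{mom}
\begin{split}
\ip{\rho_\eps\uu_\eps}{\pp}(\tau)-\ip{\mm_{0,\eps}}{\pp(0)}=\int_0^\tau&\ip{\rho_\eps\uu_\eps}{\partial_t\pp}+\ip{\rho_\eps\ff}{\pp}\\
&+\ip{\rho_\eps\uu_\eps\otimes\uu_\eps+\Ma^{-2}p(\rho_\eps)\mathbb I-\St(\nabla\uu_\eps)}{\nabla\pp}\dt.
\end{split}
\end{equation}
\item \emph{Energy inequality.} With $k_{0,\eps}:=\frac12\int_{\{\rho_{0,\eps}>0\}}|\mm_{0,\eps}|^2/\rho_{0,\eps}\dx$, for a.e.\ $\tau$,
\begin{equation}\label{en}
\int_{\Omega_\eps}\Big[\frac{\rho_\eps|\uu_\eps|^2}2+\frac{P(\rho_\eps)}{\Ma^2}\Big](\tau)\dx+\int_0^\tau\ip{\St(\nabla\uu_\eps)}{\nabla\uu_\eps}\dt\le k_{0,\eps}+\int_{\Omega_\eps}\frac{P(\rho_{0,\eps})}{\Ma^2}\dx+\int_0^\tau\ip{\rho_\eps\ff}{\uu_\eps}\dt.
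\end{equation}
\end{enumerate}
\end{defin}

\begin{defin}[Dissipative solution]\label{def:diss}
A solenoidal field $\uu\in C_{\rm weak}([0,T];L^2(\Omega))\cap L^2(0,T;W_0^{1,2}(\Omega))$ with $\uu(0)=\uu_0$ is a \emph{dissipative solution} of \eqref{NSB} if there is a \emph{Reynolds stress} $\fR\in L^\infty(0,T;\mathcal M^+(\Omega;\RR^{3\times3}_{\rm sym}))$, that is, a bounded family of positive semidefinite matrix-valued measures, such that
\begin{gather}
\bar\rho\big[\ip{\uu}{\pp}\big]_{t=0}^{t=\tau}=\int_0^\tau\bar\rho\ip{\uu}{\partial_t\pp}+\ip{\bar\rho\uu\otimes\uu+\fR}{\nabla\pp}-\mu a(\uu,\pp)+\bar\rho\ip{\ff}{\pp}\dt,\label{dmom}\\
\frac12\int_\Omega\tr[\bar\rho\uu\otimes\uu+\fR](\tau)+\mu\int_0^\tau a(\uu,\uu)\dt\le\frac{\bar\rho}2\|\uu_0\|_2^2+\int_0^\tau\bar\rho\ip{\ff}{\uu}\dt\label{den}
\end{gather}
for a.e.\ $\tau$ and all solenoidal $\pp\in C_c^1([0,T]\times\Omega)$.
\end{defin}

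\begin{defin}[Strong solution]\label{def:strong}
A \emph{strong solution} of \eqref{NSB} is a pointwise solution $\bU$ that belongs to $C([0,T];W^{2,q}(\Omega))\cap C^1([0,T];L^q(\Omega))$ for every finite $q\geq1$.
\end{defin}

\begin{defin}[Well-prepared data]\label{def:data}
The data are \emph{well-prepared} if, for some $\bar\rho>0$ and some solenoidal $\uu_0\in\bigcap_{q<\infty}W_0^{1,q}(\Omega)$,
\begin{equation}\label{data}
\Ma^{-2}\int_{\Omega_\eps}H(\rho_{0,\eps})\dx\to0,\qquad \mm_{0,\eps}\to\bar\rho\uu_0\ \text{ in }L^{\frac{2\gamma}{\gamma+1}}(\Omega),\qquad k_{0,\eps}\to\frac{\bar\rho}2\|\uu_0\|_2^2.
\end{equation}
\end{defin}

\subsection{Admissible domains and the main theorem}

Put $r:=\frac{3\gamma}{2\gamma-3}$, so that $r>\frac32$ and $\frac1\gamma+\frac1r=\frac23$. As usual for Mosco convergence, the next conditions are meant along every sequence $\eps\to0$.

\begin{defin}[Assumptions on the domains]\label{def:dom}\leavevmode
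\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Every weak limit in $W_0^{1,2}(D)$ of fields in $W_0^{1,2}(\Omega_\eps)$ belongs to $W_0^{1,2}(\Omega)$.
\item\label{M2} There are a symmetric matrix $\bM$ and, for each $\pphi\in\cV$, solenoidal fields $\pphi_\eps\in W_0^{1,2}(\Omega_\eps)$ with
\begin{gather}
\pphi_\eps\rightharpoonup\pphi\quad\text{weakly in }W_0^{1,2}(D),\label{t1}\\
\|\nabla(\pphi_\eps-\pphi)\|_{3/2}\to0,\label{t2}\\
\Ma^{2/\gamma}\|\nabla(\pphi_\eps-\pphi)\|_r\to0,\label{t3}
\end{gather}
which have the following property. Let $\vv_\eps\in L^2(0,T;W_0^{1,2}(\Omega_\eps))$ converge weakly in $L^2(0,T;W^{1,2}(D))$ to $\vv\in L^2(0,T;W_0^{1,2}(\Omega))$. Suppose that $\Div\vv_\eps=\partial_tg_\eps+\Div\hh_\eps$, where $g_\eps$ tends to a constant in $L^\infty_tL^\gamma_x$ and, for some sets $G_\eps\subset(0,T)\times\Omega_\eps$,
\begin{equation}\label{gh}
\|\hh_\eps\|_{L^2_tL_x^{6\gamma/(\gamma+6)}}\lesssim\Ma^{\min\{1,2/\gamma\}},\qquad
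\|g_\eps\chi_{G_\eps}\|_{L^\infty_tL^\infty_x}\lesssim1,\qquad
\|g_\eps(1-\chi_{G_\eps})\|_{L^\infty_tL^\gamma_x}\lesssim\Ma^{2/\gamma}.
\end{equation}
Then, for a.e.\ $\tau$,
\begin{align}
\lim_{\eps\to0}\int_0^\tau\ip{\nabla\vv_\eps}{\nabla\pphi_\eps}\dt&=\int_0^\tau a(\vv,\pphi)\dt,\label{brink}\\
\liminf_{\eps\to0}\int_0^\tau\|\nabla\vv_\eps\|_2^2\dt&\ge\int_0^\tau a(\vv,\vv)\dt.\label{lsc}
\end{align}
\end{enumerate}
\end{defin}

We use the following classical fact, see \cite[Lemma~II.2.2.3]{Sohr} or \cite[Section~III.4.1]{Galdi}.

\begin{lem}\label{dens}
If $O$ is a bounded Lipschitz domain and $1<q<\infty$, then the solenoidal fields in $C_c^\infty(O)$ are dense among the solenoidal fields in $W_0^{1,q}(O)$.
\end{lem}

\begin{rmk}\label{adm}
We shall insert $\pphi_\eps$ into \eqref{mom}. This is legitimate when $\pphi_\eps$ is a $W^{1,\max\{2,r\}}$-limit of solenoidal fields in $C_c^1(\Omega_\eps)$: the pressure term vanishes for these, and the other terms are continuous in that norm. By Lemma~\ref{dens} this is automatic if each $\Omega_\eps$ is Lipschitz, with no uniformity in $\eps$. In particular it holds for the smoothly bounded domains of \cite[Theorem~1.1]{BLMO}. For rougher $\Omega_\eps$ we count it as part of \ref{M2}. The same is assumed tacitly in \cite[proof of Proposition~3.1, Step~2]{BLMO}, where $\pphi_\eps$ is used as a $C^1_c$ field.
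\end{rmk}

\begin{thm}[{\cite[Theorem~2.8]{BLMO}}]\label{main}
Assume \eqref{hyp} and $\Ma(\eps)\to0$. Let $(\rho_\eps,\uu_\eps)$ be finite energy weak solutions of \eqref{NS} with well-prepared data.
\begin{enumerate}[label=$(\alph*)$]
\item\label{a} If \ref{M1} holds, then $\rho_\eps\to\bar\rho$ strongly in $L^\infty(0,T;L^\gamma(D))$ and, up to subsequences, $\uu_\eps\rightharpoonup\uu$ weakly in $L^2(0,T;W_0^{1,2}(D))$. Every such limit lies in $L^2(0,T;W_0^{1,2}(\Omega))$.
\item\label{b} If \ref{M2} holds as well, then every such limit is a dissipative solution of \eqref{NSB} with $\uu(0)=\uu_0$.
\item\label{c} If, moreover, \eqref{NSB} has a strong solution $\bU$ with $\bU(0)=\uu_0$, then $\uu=\bU$, and the whole family $\uu_\eps$ converges to $\bU$ strongly in $L^2((0,T)\times D)$.
\end{enumerate}
\end{thm}

\begin{rmk}
The passage to subsequences in \ref{a} and the extension of the density by $\bar\rho$ are implicit in \cite{BLMO} and explicit in \cite{BFO}. The identity $\uu(0)=\uu_0$ is listed under \ref{a} in \cite{BLMO}. We have placed it under \ref{b} because it can fail under \ref{M1} alone, see Section~\ref{sec:datum}.
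\end{rmk}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Parts \ref{a}, \ref{b}, and \ref{c} are Propositions~\ref{p1}, \ref{p2}, and \ref{p3}, respectively. Throughout, the hypotheses of the theorem are in force, $\eps$ is small, and
\[
g_\eps:=1-\frac{\rho_\eps}{\bar\rho},\qquad\KK_\eps:=\rho_\eps\uu_\eps\otimes\uu_\eps.
\]
For $\vv,\ww\in W_0^{1,2}(D)$ we have $\|\vv\|_6\lesssim\|\nabla\vv\|_2$ and, integrating by parts,
\begin{equation}\label{visc}
\ip{\St(\nabla\vv)}{\nabla\ww}=\mu\ip{\nabla\vv}{\nabla\ww}+\Big(\frac\mu3+\eta\Big)\int_D\Div\vv\,\Div\ww\dx.
\end{equation}

\begin{prop}[Uniform bounds]\label{p1}
We have
\begin{gather}
\|\KK_\eps\|_{L^\infty_tL^1_x}+\|\nabla\uu_\eps\|_{L^2_tL^2_x}\lesssim1,\label{b1}\\
\|g_\eps\|_{L^\infty_tL^\gamma_x}\lesssim\Ma^{\min\{1,2/\gamma\}},\qquad\|g_\eps\chi_{\{|g_\eps|>1\}}\|_{L^\infty_tL^\gamma_x}\lesssim\Ma^{2/\gamma},\label{b2}
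\end{gather}
and assertion \ref{a} holds.
\end{prop}

\begin{proof}
The function $H$ is strictly convex, and $H(\bar\rho)=H'(\bar\rho)=0<H''(\bar\rho)$. For $\rho\ge2$ we have $P(\rho)\ge\rho\int_{\rho/2}^\rho p(s)s^{-2}\ds\ge p(\rho/2)$, so $H$ grows at least like $\rho^\gamma$. Since $|g_\eps|>1$ means $\rho_\eps>2\bar\rho$, we obtain the usual coercivity (cf.\ \cite[Lemma~5.1]{FN})
\begin{equation}\label{coer}
H(\rho_\eps)\gtrsim g_\eps^2\,\chi_{\{|g_\eps|\le1\}}+|g_\eps|^\gamma\chi_{\{|g_\eps|>1\}}.
\end{equation}
Conservation of mass lets us replace $P$ by $H$ in \eqref{en}. By \eqref{visc} and \eqref{data}, for a.e.\ $\tau$,
\begin{equation}\label{en2}
\int_D\Big[\frac12\tr\KK_\eps+\frac{H(\rho_\eps)}{\Ma^2}\Big](\tau)\dx+\mu\int_0^\tau\|\nabla\uu_\eps\|_2^2\dt\le\frac{\bar\rho}2\|\uu_0\|_2^2+o(1)+\int_0^\tau\ip{\rho_\eps\ff}{\uu_\eps}\dt,
\end{equation}
with $o(1)$ independent of $\tau$. As $|\rho_\eps\ff\cdot\uu_\eps|\lesssim\rho_\eps+\rho_\eps|\uu_\eps|^2\lesssim1+H(\rho_\eps)+\tr\KK_\eps$, Gr\"onwall's lemma bounds the left-hand side uniformly. This is \eqref{b1}, and with \eqref{coer} it gives \eqref{b2}. (On $\{|g_\eps|\le1\}$, use $|g_\eps|^\gamma\le g_\eps^2$ if $\gamma\ge2$, and H\"older's inequality if $\gamma<2$.)

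Both convergences in \ref{a} follow. For an interval $I\subset(0,T)$, the fields $\int_I\uu_\eps\dt\in W_0^{1,2}(\Omega_\eps)$ converge weakly to $\int_I\uu\dt$, which lies in $W_0^{1,2}(\Omega)$ by \ref{M1}. Lebesgue's differentiation theorem gives $\uu(t)\in W_0^{1,2}(\Omega)$ for a.e.\ $t$.
\end{proof}

Let $V$ be the space of solenoidal fields in $W_0^{1,r+1}(\Omega)$.

\begin{prop}[Passage to the limit]\label{p2}
Assume \ref{M1} and \ref{M2}, and let $\uu$ be a limit as in \ref{a}. Along a further subsequence,
\begin{equation}\label{R}
\bar\rho(\uu_\eps-\uu)\otimes(\uu_\eps-\uu)\rightharpoonup\fR\quad\text{weakly in }L^1((0,T)\times D),
\end{equation}
and $\uu$ is a dissipative solution with datum $\uu_0$ and Reynolds stress $\fR|_\Omega$. Moreover, \eqref{dmom} holds for all $\pp\in C([0,T];V)\cap C^1([0,T];L^2(\Omega))$, and \eqref{den} holds with the trace integrated over $D$.
\end{prop}

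\begin{proof}
\step{Step 1: The Reynolds stress.}
Since $1-\frac1r=\frac1\gamma+\frac13$, H\"older's inequality and \eqref{b1} give
\[
\int_D|\KK_\eps|^{1+1/r}\dx\le\|\KK_\eps\|_1^{1/r}\,\|\KK_\eps\|_{r/(r-1)}\lesssim\|\rho_\eps\|_\gamma\|\uu_\eps\|_6^2,
\]
which is bounded in $L^1(0,T)$. So a subsequence of $\KK_\eps$ converges weakly in $L^{1+1/r}((0,T)\times D)$ to some $\KK$, and $\KK\in L^\infty_tL^1_x$ by \eqref{b1}. Next,
\[
\|\KK_\eps-\bar\rho\uu_\eps\otimes\uu_\eps\|_{L^1_tL^1_x}\le\bar\rho\|g_\eps\|_{L^\infty_tL^{3/2}_x}\|\uu_\eps\|^2_{L^2_tL^6_x}\to0,
\]
so $\bar\rho\uu_\eps\otimes\uu_\eps\rightharpoonup\KK$ weakly in $L^1$. Expanding the product proves \eqref{R} with $\fR:=\KK-\bar\rho\uu\otimes\uu$. In particular, $\fR$ is symmetric and positive semidefinite. From $\tr\KK=\bar\rho|\uu|^2+\tr\fR$ we get $\uu\in L^\infty_tL^2_x$ and $\fR\in L^\infty_tL^1_x$.

\step{Step 2: Incompressibility and energy inequality.}
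Restrictions of functions in $C_c^\infty((0,T)\times D)$ are allowed in \eqref{cont}, and $g_\eps=0$ outside $\Omega_\eps$. Hence
\[
\Div\uu_\eps=\partial_tg_\eps+\Div(g_\eps\uu_\eps)\quad\text{in the sense of distributions on }(0,T)\times D.
\]
By \eqref{b1} and \eqref{b2}, $g_\eps\to0$ in $L^\infty_tL^\gamma_x$, and \eqref{gh} holds with $\hh_\eps=g_\eps\uu_\eps$ and $G_\eps=\{|g_\eps|\le1\}\cap((0,T)\times\Omega_\eps)$. Therefore $\Div\uu=0$, and \eqref{brink} and \eqref{lsc} apply to $\vv_\eps=\uu_\eps$.

Now drop $H\ge0$ from \eqref{en2} and integrate in $\tau$ over an arbitrary measurable set. We pass to the limit using $\KK_\eps\rightharpoonup\KK$ in the first term, Fatou's lemma and \eqref{lsc} in the dissipation, and $\rho_\eps\ff\to\bar\rho\ff$ in $L^\infty_tL^{6/5}_x$ in the last term. Since the set is arbitrary, we obtain \eqref{den} for a.e.\ $\tau$, with $\tr\KK$ integrated over $D$. As $\tr\KK\ge0$, it also holds with $\Omega$ in place of $D$.

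\step{Step 3: Momentum equation.}
Fix $\pphi\in\cV$, with $\pphi_\eps$ from \ref{M2}. By Rellich's theorem, $\pphi_\eps\to\pphi$ in $L^q(D)$ for $q<6$. We have $\rho_\eps\lesssim1+|g_\eps|\chi_{\{|g_\eps|>1\}}$ and $\frac1\gamma+\frac1r=\frac23$. So \eqref{b2} and \eqref{t1}--\eqref{t3} give, uniformly in time,
\begin{align*}
\|\rho_\eps\pphi_\eps-\bar\rho\pphi\|_{6/5}&\lesssim\|g_\eps\|_{3/2}\|\pphi_\eps\|_6+\|\pphi_\eps-\pphi\|_{6/5}\to0,\\
\|\rho_\eps\nabla\pphi_\eps-\bar\rho\nabla\pphi\|_{3/2}&\lesssim\|g_\eps\|_{3/2}\|\nabla\pphi\|_\infty+\|\nabla(\pphi_\eps-\pphi)\|_{3/2}+\Ma^{2/\gamma}\|\nabla(\pphi_\eps-\pphi)\|_r\to0.
\end{align*}
This is \eqref{key}. Use \eqref{mom} with a test field equal to $\pphi_\eps$ on $[0,\tau]$, see Remark~\ref{adm}. By \eqref{visc} and $\Div\pphi_\eps=0$, for a.e.\ $\tau$,
\begin{equation}\label{tested}
\ip{\uu_\eps}{\rho_\eps\pphi_\eps}(\tau)=\ip{\mm_{0,\eps}}{\pphi_\eps}+\int_0^\tau\ip{\uu_\eps\otimes\uu_\eps}{\rho_\eps\nabla\pphi_\eps}-\mu\ip{\nabla\uu_\eps}{\nabla\pphi_\eps}+\ip{\ff}{\rho_\eps\pphi_\eps}\dt.
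\end{equation}

Consider first the initial term. We have $\|\rho_\eps\uu_\eps\|_{2\gamma/(\gamma+1)}^2\le\|\rho_\eps\|_\gamma\|\KK_\eps\|_1\lesssim1$ for a.e.\ time, and letting $\tau\to0$ in \eqref{mom} shows that $\mm_{0,\eps}$ obeys the same bound on all of $D$. The conjugate exponent $\frac{2\gamma}{\gamma-1}$ is less than $6$. Thus $\ip{\mm_{0,\eps}}{\pphi_\eps-\pphi}\to0$, and $\ip{\mm_{0,\eps}}{\pphi_\eps}\to\bar\rho\ip{\uu_0}{\pphi}$ by \eqref{data}.

In the other terms of \eqref{tested}, the bound for $\uu_\eps$ in $L^2_tL^6_x$ and \eqref{key} let us replace $\rho_\eps\pphi_\eps$ by $\bar\rho\pphi$ and $\rho_\eps\nabla\pphi_\eps$ by $\bar\rho\nabla\pphi$. The left-hand side then converges weakly in $L^2(0,T)$. The right-hand side is bounded and converges for a.e.\ $\tau$, by Step~1 and \eqref{brink}. We arrive at
\begin{equation}\label{lim}
\bar\rho\ip{\uu(\tau)}{\pphi}=\bar\rho\ip{\uu_0}{\pphi}+\int_0^\tau\cF(t)[\pphi]\dt\quad\text{for a.e. }\tau,
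\qquad\cF[\pphi]:=\ip{\KK}{\nabla\pphi}-\mu a(\uu,\pphi)+\bar\rho\ip{\ff}{\pphi}.
\end{equation}

\step{Step 4: Time-dependent test fields.}
The exponent $r+1>2$ is conjugate to $1+\frac1r$, so $\cF\in L^1(0,T;V^*)$. By Lemma~\ref{dens} and separability, \eqref{lim} holds for all $\pphi\in V$, outside a single null set of times. Its right-hand side is continuous in $\tau$. Moreover, $\uu\in L^\infty_tL^2_x$, and both $\uu_0$ and almost every $\uu(\tau)$ lie in the $L^2$-closure of $\cV$. Hence $\uu$ has a representative in $C_{\rm weak}([0,T];L^2(\Omega))$ with $\uu(0)=\uu_0$, for which \eqref{lim} holds at every $\tau$.

Let $\pp\in C([0,T];V)\cap C^1([0,T];L^2(\Omega))$ and $t_1<t_2$. Using \eqref{lim} with $\pphi=\pp(t_2)$, we find
\[
\bar\rho\big[\ip{\uu}{\pp}\big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\cF(t)[\pp(t_2)]+\bar\rho\ip{\uu(t_1)}{\partial_t\pp(t)}\dt.
\]
Sum over a partition of $[0,\tau]$ and let its mesh tend to zero. Dominated convergence gives \eqref{dmom}. The test fields of Definition~\ref{def:diss} belong to this class, so $\uu$ is a dissipative solution.
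\end{proof}

\begin{prop}[Strong convergence]\label{p3}
Assertion \ref{c} holds.
\end{prop}

\begin{proof}
Take $\uu$, $\fR$, and $\KK=\bar\rho\uu\otimes\uu+\fR$ from Proposition~\ref{p2}, and set
\[
\ww:=\uu-\bU,\qquad\QQ:=\bar\rho\ww\otimes\ww+\fR\ge0,\qquad
e:=\frac12\int_D\tr\QQ\dx=\frac12\int_D\tr\KK\dx-\bar\rho\ip{\uu}{\bU}+\frac{\bar\rho}2\|\bU\|_2^2.
\]
The three terms of $e$ are controlled by \eqref{den} on $D$, by \eqref{dmom} with $\pp=\bU$, and by the chain rule. The initial values cancel, and for a.e.\ $\tau$,
\[
e(\tau)\le\int_0^\tau\bar\rho\ip{\ff-\partial_t\bU}{\ww}-\mu a(\uu,\ww)-\ip{\KK}{\nabla\bU}\dt.
\]
Multiplying the equation of $\bU$ by the solenoidal field $\ww$, and using $\ip{\uu\cdot\nabla\bU}{\bU}=0$, we get
\[
\bar\rho\ip{\ff-\partial_t\bU}{\ww}=\bar\rho\ip{\bU\cdot\nabla\bU}{\ww}+\mu a(\bU,\ww),\qquad
\ip{\KK-\QQ}{\nabla\bU}=\bar\rho\ip{\bU\cdot\nabla\bU}{\ww}.
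\]
Since $\nabla\bU$ is bounded, $|\QQ|\le\tr\QQ$, and $-a(\ww,\ww)\le|\bM|\|\ww\|_2^2\lesssim e$, it follows that
\[
e(\tau)\le-\int_0^\tau\ip{\QQ}{\nabla\bU}+\mu a(\ww,\ww)\dt\lesssim\int_0^\tau e\dt.
\]
By Gr\"onwall's lemma $e=0$, that is, $\uu=\bU$ and $\fR=0$ in $(0,T)\times D$. Integrating the trace of \eqref{R} gives $\|\uu_\eps-\bU\|_{L^2((0,T)\times D)}\to0$. Every sequence $\eps\to0$ has a subsequence with this property, so the whole family converges.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Remarks on the assumptions}\label{sec:remarks}

\subsection{The initial datum under \ref{M1} alone}\label{sec:datum}

Let $\Omega=D$ be a ball and let $\Omega_\eps$ be given by \eqref{periodic} with $\alpha=2$, so that \ref{M1} holds trivially. Choose $p(\rho)=\rho^2$, $\ff=0$, $\uu_0\in\cV\setminus\{0\}$, and the data $\rho_{0,\eps}=\bar\rho$, $\mm_{0,\eps}=\bar\rho\uu_0|_{\Omega_\eps}$. They are well-prepared because $|\Omega\setminus\Omega_\eps|\to0$, and finite energy weak solutions exist by \cite{FNP}. In these domains the Poincar\'e inequality reads $\|\vv\|_2\lesssim\eps^{1/2}\|\nabla\vv\|_2$ for $\vv\in W_0^{1,2}(\Omega_\eps)$, see \cite[Part~II]{All}. Thus \eqref{b1} forces $\uu=0$, and the limit does not attain the datum $\uu_0$.

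\subsection{Two conditions that can be omitted}

\begin{prop}
Theorem~\ref{main} remains true if \eqref{t2} and \eqref{lsc} are deleted from \ref{M2}.
\end{prop}

\begin{proof}
Condition \eqref{t2} served only to replace $\rho_\eps\nabla\pphi_\eps$ by $\bar\rho\nabla\pphi$ in the convective term of \eqref{tested}. This can be done in two stages without it. First, by \eqref{b2}, \eqref{t1}, and \eqref{t3}, uniformly in time,
\[
\|g_\eps\nabla\pphi_\eps\|_{3/2}\lesssim\|g_\eps\chi_{\{|g_\eps|\le1\}}\|_6\|\nabla\pphi_\eps\|_2+\Ma^{2/\gamma}\|\nabla\pphi_\eps\|_r\to0.
\]
Second, integration by parts gives $|\ip{\uu_\eps\otimes\uu_\eps}{\nabla(\pphi_\eps-\pphi)}|\lesssim\|\uu_\eps\|_6\|\nabla\uu_\eps\|_2\|\pphi_\eps-\pphi\|_3$, which tends to zero in $L^1(0,T)$.

Condition \eqref{lsc} was used only for $\vv_\eps=\uu_\eps$. We deduce it from \eqref{brink} by expanding a square, as in \cite{CM} and \cite[Lemma~4.3]{BLMO}. By equicontinuity in $\tau$, \eqref{brink} holds for every $\tau$. Applied to $\vv_\eps=\pphi_\eps$, with $g_\eps=0$ and $\hh_\eps=0$, it yields $\|\nabla\pphi_\eps\|_2^2\to a(\pphi,\pphi)$. Let $\uu_I$ be the mean of $\uu$ over an interval $I$. Then $\|\nabla(\uu_\eps-\pphi_\eps)\|_2^2\ge0$ implies
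\[
\liminf_{\eps\to0}\int_I\|\nabla\uu_\eps\|_2^2\dt\ge|I|\big(2a(\uu_I,\pphi)-a(\pphi,\pphi)\big)\quad\text{for all }\pphi\in\cV.
\]
By Lemma~\ref{dens} we may let $\pphi\to\uu_I$ in $W^{1,2}$, and the right-hand side tends to $|I|\,a(\uu_I,\uu_I)$. Summing over a partition of $(0,\tau)$ and refining it gives \eqref{lsc}.
\end{proof}

\end{document}
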